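# Odd Khovanov homology is strictly functorial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odd Khovanov homology is known to be functorial for oriented link and tangle cobordisms up to sign. We remove the sign ambiguity. For an oriented surface, the sign is determined by a homology orientation of the branched double cover, as in Floer theory. After a twist by spin$^c$ structures, the result holds for all surfaces, orientable or not. It also holds for tangles, compatibly with gluing.

## 1. Introduction

### Previous results

Vaz [V] assigned to each tangle diagram a complex over a supercategory and proved that its homotopy type is invariant under Reidemeister moves. He conjectured that for links it computes the odd Khovanov homology of Ozsváth, Rasmussen and Szabó [ORS]. The strongest results in this direction since then are the following.

- Schelstraete and Vaz [SV] proved the conjecture. Naisse and Putyra [NP] gave another extension to tangles.
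- Migdail and Wehrli [MW1], building on Putyra [P], proved that oriented link cobordisms in $\mathbb R^3\times[0,1]$ induce maps that are well defined **up to sign**. They also showed that this fails in $S^3\times[0,1]$.
- Spyropoulos [Sp] extended functoriality **up to sign** to tangle cobordisms.

The sign ambiguity remains in [MW2]. Spyropoulos, Vidyarthi and Zhang [SVZ] record as open the question of whether a genuinely functorial model exists. For even Khovanov homology the corresponding problem was solved in [Ca, CMW, Bl, Sa].

In the odd theory, choosing better signs cannot suffice. The planar isotopy that exchanges two circles acts on $\Lambda(x_1,x_2)$ by $\pm(x_1\leftrightarrow x_2)$. Precomposing with two births forces it to fix $1$. Postcomposing with two deaths forces it to fix $x_1x_2$. These conditions are incompatible, so cobordisms must carry extra data.

### Results

A *cobordism* between oriented links is any smooth compact properly embedded surface $F\subset\mathbb R^3\times[0,1]$ that they bound. It need not be orientable. In §3 we define an infinite cyclic group $\mathfrak d(F)$ from the branched double cover. It has an associative composition law, and isotopies transport it. If $F$ is an oriented cobordism, the two generators of $\mathfrak d(F)$ are the homology orientations of the cover.

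**Theorem A.** For each oriented link diagram $D$ there is a complex $C(D)$, isomorphic to the odd Khovanov complex over $\mathbb Z$. For each cobordism $F:D\to D'$ and each $o\in\mathfrak d(F)$ there is a homotopy class $\Phi(F,o):C(D)\to C(D')$, linear in $o$, with the following properties.

1. $\Phi(\mathrm{id},1)=\mathrm{id}$ and $\Phi(F'\circ F,o'o)=\Phi(F',o')\Phi(F,o)$.
2. For every isotopy $\gamma$ rel boundary from $F$ to $F'$, we have $\Phi(F',\gamma_*o)=\Phi(F,o)$.
3. Let $o$ be a generator. Births, deaths and saddles act on each resolution by $\pm$ the maps of [ORS], and Reidemeister moves act by homotopy equivalences. An oriented cobordism has bidegree $(0,\chi(F))$.

**Theorem B.** The construction extends to checkerboard-shaded tangle diagrams $T$ in a disk. There are complexes $[T]$ over a supercategory, and infinite cyclic groups $\ell(F)$ in place of $\mathfrak d(F)$, for which 1–3 hold. Gluing on a fixed diagram $S$ gives $\ell(F\cup S)=\ell(F)$ and $\Phi(F\cup S,o)=\Phi(F,o)\otimes\mathrm{id}$. Maps of cobordisms in disjoint disks supercommute.

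**Corollary C.** Oriented link concordances induce maps on odd Khovanov homology functorially, with no extra data and no sign ambiguity. In particular, the motion group of an oriented link in $\mathbb R^3$ acts linearly on its odd Khovanov homology.

The new features are the exact signs and the inclusion of nonorientable surfaces. For links, our homology is that of [V], by [SV]. For tangles with endpoints we construct our own model. We do not compare it with the models of [V, NP, SV], and we neither use nor formally identify the cobordism maps of [MW1, Sp].

Homology orientations were related to the signs of the odd differential by Scaduto [Sc] and Daemi [D]. Sign twists by spin$^c$ structures appear in the monopole surgery triangle of [LRS]. Our arguments up to sign follow Khovanov [Kh] and Bar-Natan [BN1, BN2]. The main new steps are a locality theorem for orientations (§4), a monodromy computation for the skein triangle (Lemma 6), and the deduction of all movie-move signs from these (§8).

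## 2. Conventions and quoted results

A *line* is a $\mathbb Z/2$-graded free abelian group of rank one. All tensor products obey the Koszul rule. Differentials are odd, and a chain map satisfies $df=(-1)^{|f|}fd$. Multiplying an odd chain map by $(-1)^i$ in homological degree $i$ gives an ordinary chain map.

A real vector space $V$ has an orientation line $\mathrm{or}(V)$, of parity $\dim V$. For a complex $K$ with finite-dimensional homology, put $\mathrm{or}(K)=\bigotimes_i\mathrm{or}(H_iK)^{(-1)^i}$. A subcomplex $K'$ gives an isomorphism
$$\mathrm{or}(K)\cong\mathrm{or}(K/K')\otimes\mathrm{or}(K').$$
These isomorphisms are natural for quasi-isomorphisms, associative for filtrations, and symmetric for direct sums [KnM].

A *diagram* is a link or tangle in general position for the vertical projection. An isotopy through diagrams is *planar*. Diagrams in $\mathbb R^2$ and cobordisms in $\mathbb R^2\times[0,1]$ are *flat*. A *half-turn* is a rotation of the plane through $\pi$.

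**The odd complex [ORS].** For a closed flat diagram $a$, let $A(a)$ be the exterior algebra over $\mathbb Z$ on generators $x_C$, one for each circle $C$. A birth acts by inclusion and a merge by identifying two generators. A split acts by left multiplication by $\pm(x_1-x_2)$, and a death by $\pm\partial/\partial x_C$. Up to sign, a composite of these maps depends only on the cobordism.

Arrows at the crossings of a diagram fix the signs of the splits in its cube of resolutions. One then puts signs on the edges so that every square anticommutes. Both composites in a square vanish exactly for the *ladybug* configuration: a circle with two chords whose endpoints alternate. With arrows, this configuration has two types in $S^2$, exchanged by reversing one arrow. The product of the four edge signs is required to be $+1$ for one type and $-1$ for the other. All choices give isomorphic complexes; for the choice of type see [MW1, Theorem 2].

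**Movie moves [CS, CRS].** A generic cobordism is a *movie*: a sequence of planar isotopies, Morse moves and Reidemeister moves. We use the Carter–Saito theorem in the general-position form in which it is proved. Any isotopy between movies can be perturbed, with its ends fixed, to a concatenation of:

- level-preserving deformations;
- interchanges of distant moves;
- the local isotopies MM1–MM15.

We number the last as in [BN1, §8] and include all crossing variants, reflections and time reversals. They are described in §8 as we verify them.

## 3. The line of a cobordism

### Homology orientations

Homology has real coefficients unless stated otherwise. Let $W:Y_0\to Y_1$ be a connected oriented cobordism between closed connected 3-manifolds.

Call $P\subset H_2(W)$ *admissible* if it has codimension $b^-(W)$ and the intersection form is nonnegative on it. Such a $P$ contains the radical, hence the image of $H_2(\partial W)$. Fix a maximal negative definite subspace $N$. The admissible subspaces are the graphs of the linear maps $\phi:N^\perp\to N$ with $-\phi(v)^2\le v^2$. They therefore form a convex set.

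Let $K(W)$ consist of the singular chains of degree at least 3, together with the 2-cycles whose class lies in $P$. Define $K(Y)$ in the same way, using all 2-cycles. Put
$$\mathfrak o(W)=\mathrm{or}\big(K(W)/K(Y_0)\big)=\mathrm{or}\big(P/\operatorname{im}H_2(Y_0)\big)\otimes\mathrm{or}\big(H_3(W,Y_0)\big)^{-1}.$$
By convexity this line is independent of $P$. Poincaré duality and the sequence of the pair $(W,Y_1)$ identify its generators with the orientations of $H^1(W)\oplus H^+(W)\oplus H^1(Y_1)$. These are the homology orientations of [KM].

**Lemma 1.** For $W=W_2\circ W_1$ there are natural, unital, associative isomorphisms $\mathfrak o(W_2)\otimes\mathfrak o(W_1)\to\mathfrak o(W)$.

*Proof.* Let $Y_1$ be the common boundary, choose admissible $P_1,P_2$, and let $P\subset H_2(W)$ be the image of $P_1\oplus P_2$.

By Mayer–Vietoris and duality on $Y_1$, the image $Z$ of $H_2(W_1)\oplus H_2(W_2)$ is the orthogonal complement of the isotropic subspace $\operatorname{im}H_2(Y_1)$. Hence $b^-(W)=b^-(Z)+\operatorname{codim}Z$. The codimension of $P$ in $Z$ is $b^-(W_1)+b^-(W_2)=b^-(Z)$. So $P$ is admissible.

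The Mayer–Vietoris sequence restricts to an exact sequence
$$0\to H_3Y_1\to H_3W_1\oplus H_3W_2\to H_3W\to H_2Y_1\to P_1\oplus P_2\to P\to0.\tag{1}$$
Thus $K(W_2)/K(Y_1)\to K(W)/K(W_1)$ is a quasi-isomorphism. The filtration $K(Y_0)\subset K(W_1)\subset K(W)$ now gives the isomorphism. The corresponding filtration of a triple composite gives associativity. ∎

### The spin$^c$ twist

Suppose $\partial W$ has a spin structure, and let $w\in H^2(W,\partial W;\mathbb Z/2)$ be the obstruction to extending it. Define the even line
$$\mathfrak s(W)=\{f:\mathrm{Spin}^c(W)\to\mathbb Z\ :\ f(\mathfrak t+x)=(-1)^{\langle x\cup w,[W]\rangle}f(\mathfrak t)\text{ for all }x\in H^2(W;\mathbb Z)\}.$$
The class $w$ is additive under gluing. Hence $(f_2f_1)(\mathfrak t)=f_2(\mathfrak t|_{W_2})f_1(\mathfrak t|_{W_1})$ is an associative composition law. If $w=0$, the constant function $1$ is a canonical generator.

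### Link cobordisms

Identify $\mathbb R^3$ with an open ball in $S^3$, and fix an oriented unknot $U$ outside its closure. Let $Y_L$ and $W_F$ be the double covers branched along $L\cup U$ and $F\cup(U\times[0,1])$. Label the two sheets near the boundary of the ball once and for all. Isotopies then lift uniquely.

Of the two orientations of $S^3\times[0,1]$, we use the one for which the cover along the pushed-in Seifert annulus of the negative Hopf link has form $\langle-2\rangle$. For an unknotted band, the form of the cover counts its signed half-twists [GL]. So a Möbius band with one half-twist of the same handedness gives $\langle-1\rangle$.

An orientation of $L$ determines a spin structure on $Y_L$ [T]. Pull back the spin structure of $S^3$ away from the branch set, and twist it by half the linking number of a projected loop with $L\cup U$. The result extends over the branch set. Define
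$$\mathfrak d(F)=\mathfrak o(W_F)\otimes\mathfrak s(W_F).$$
If $F$ is an oriented cobordism, the same recipe gives a spin structure on $W_F$. In that case $w=0$ and $\mathfrak d(F)=\mathfrak o(W_F)$.

Suppose $F_1$ and $F_2$ lie over disjoint balls. By excision and Mayer–Vietoris along the boundary spheres, the complex $K(W)/K(Y_0)$ of $F_1\sqcup F_2$ is quasi-isomorphic to the direct sum of those of $F_1$ and $F_2$. Likewise, spin$^c$ structures form a product and $w$ is a sum. We obtain a natural isomorphism
$$\mathfrak d(F_1\sqcup F_2)\cong\mathfrak d(F_1)\otimes\mathfrak d(F_2),\tag{2}$$
compatible with composition under the Koszul rule.

## 4. Locality

Shade each link diagram $D$ so that the unbounded region is white. Let $B_D$ be the black spanning surface. Pushing its interior into the past makes it a cobordism $\emptyset\to D$. For $F:D\to D'$, put
$$\mathfrak m(D)=\mathfrak d(B_D),\qquad \ell(F)=\mathfrak m(D')^{-1}\otimes\mathfrak d(F)\otimes\mathfrak m(D).$$
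The lines $\ell$ compose by cancelling adjacent factors. They satisfy (2), since $\mathfrak d$ and $\mathfrak m$ do.

Call $G:D\to D'$ a *growth* if it comes with a compact 3-manifold $M\subset\mathbb R^3\times[0,1]$ such that:

- $\partial M=(B_D\times0)\cup G\cup(B_{D'}\times1)$;
- $M$ admits a vector field with positive time component that points strictly inward along $G$.

Sliding along the flow lines is an isotopy from $G\circ B_D$ to $B_{D'}$. It defines an even generator $1_G\in\ell(G)$. The conditions on the vector field are open and convex. So $1_G$ is independent of the field, is preserved in families of growths, and satisfies $1_{G'}1_G=1_{G'\circ G}$.

Planar isotopies are growths, and we always equip them with this generator. A cylinder $D\times[0,1]$ with different link orientations at its ends is also a growth. Using these cylinders, we regard $\ell(F)$ as independent of the orientations of the boundary links.

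Now let $T$ be a shaded tangle diagram in a disjoint union of disks $\Delta$. Its *minimal closure* $\widehat T$ is the boundary of its black surface, after that surface is extended slightly beyond $\Delta$. For a cobordism $F$ over $\Delta$, define $\ell(F)=\ell(\widehat F)$.

**Proposition 2.** For each compatibly shaded diagram $S$ outside $\Delta$ there is a canonical even isomorphism $\lambda_S:\ell(F)\to\ell(F\cup S)$.

(a) These isomorphisms commute with composition and with isotopies of $F$. They are natural under planar isotopy and transitive for nested regions.

(b) Suppose $F_1,F_2$ lie over disjoint disks of a diagram, and $o_i\in\ell(F_i)$. The isotopy that interchanges their order in time carries $o_1o_2$ to $(-1)^{|o_1||o_2|}o_2o_1$.

*Proof.* Let $F:T\to T'$. Let $B_{\widehat T}$ grow until it fills $B_{T\cup S}$, with nothing changing over $\Delta$. This gives a growth $G_T$. Outside $\Delta$ it does not depend on $T$. It is specified by the time at which each point appears. We take this function to be standard near $\partial\Delta$, so that any two choices are joined by linear interpolation.

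Shifting time over $\Delta$ gives an isotopy
$$(F\cup S)\circ G_T\simeq G_{T'}\circ\widehat F.$$
Define $\lambda_S(o)$ by requiring this isotopy to carry $\lambda_S(o)\,1_{G_T}$ to $1_{G_{T'}}\,o$.

The time shift can be performed in families. Deforming the growth shows that $\lambda_S$ is well defined. Deforming $F$ or the planar picture shows that it commutes with isotopies. Moving the growth past $F'\circ F$ amounts to moving it past each factor in turn, which gives multiplicativity. For $\Delta\subset\Delta'$, first grow over $\Delta'$ and then outside it. This gives transitivity and proves (a).

For (b), apply (a) to the union of the two disks. It then suffices to treat the split union $\widehat F_1\sqcup\widehat F_2$. There, the growth used to define $\lambda$ for one factor takes place entirely in the other. Under (2), the two elements are therefore $o_1\otimes1$ and $1\otimes o_2$, and the claim is the Koszul rule. ∎

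From now on we suppress $\lambda_S$.

## 5. Flat cobordisms

Orient flat diagrams and flat cobordisms as boundaries of their black regions. Then $\mathfrak d=\mathfrak o$ for these cobordisms.

**Proposition 3.** For a flat cobordism $F:a\to a'$ of closed diagrams, a generator $o\in\mathfrak o(W_F)$ selects one of the two maps of [ORS], denoted $A(F,o)$. The selection is odd in $o$ and is compatible with composition and flat isotopy. The map has parity $|o|$.

*Proof.* We construct real maps, up to positive scalars, for all 4-dimensional cobordisms. Compare the pull–push maps of [D].

For a vector space $V$, contraction identifies $\Lambda V\otimes\det V^*$ with $\Lambda V^*$. A linear map $i:V\to P$ therefore gives a map
$$i_!:\det P^*\otimes(\det V^*)^{-1}\otimes\Lambda V^*\to\Lambda P^*.$$
This construction respects composition and direct sums. For an isomorphism it gives $(i^*)^{-1}$. For $0\to\mathbb R$ it gives multiplication by the coordinate, and for $\mathbb R\to0$ differentiation.

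Given $W:Y_0\to Y_1$, put $V_k=H_2(Y_k)$, with maps $i_k:V_k\to P$. If $b_3(W)>1$, assign the zero map. Otherwise $\mathfrak o(W)=\mathrm{or}(P)\otimes\mathrm{or}(V_0)^{-1}$, and we assign $i_1^*(i_0)_!$.

This does not depend on $P$. If $b^+=0$, then $P$ is unique. If $b^+>0$, some nonzero covector on $P$ vanishes on both $V_k$. It divides every element in the image of $(i_0)_!$, so the map is zero.

Now consider a composite $W=W_2\circ W_1$. If $b_3(W_k)>1$ for some $k$, then $b_3(W)>1$ by (1), and both sides of the composition law vanish. Otherwise, decompose $P_1\leftarrow V_1\to P_2$ into indecomposable diagrams.

A summand $0\leftarrow\mathbb R\to0$ occurs exactly when $b_3(W)>1$, again by (1). It makes the composite zero, because we differentiate a constant.

If there is no such summand, the pushout square
$$\begin{matrix}V_1&\to&P_1\\ \downarrow&&\downarrow\\ P_2&\to&P\end{matrix}$$
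is the direct sum of a square with invertible horizontal arrows and a square with invertible vertical arrows. In each of these, horizontal pullback commutes with vertical pushforward. The same then holds for their sum. The identification of lines used here is
$$\mathrm{or}(P_2)\otimes\mathrm{or}(V_1)^{-1}=\mathrm{or}(P)\otimes\mathrm{or}(P_1)^{-1},$$
which is the one in Lemma 1. This proves the composition law.

For a flat diagram $a$, the space $H_2(Y_a)^*=H_1(Y_a)$ has a basis $x_C$. Here $x_C$ is the preimage of an arc from $U$ to $C$ through the upper half-space, oriented using the first sheet. The elementary cobordisms are as follows.

- A birth is a 1-handle.
- A merge is a 2-handle attached along $x_1-x_2$.
- A split is a 2-handle with belt circle $x_1-x_2$.
- A death is a 3-handle attached along the sphere dual to $x_C$.

The formula gives, respectively, inclusion, identification of generators, multiplication by $\pm(x_1-x_2)$, and $\pm\partial/\partial x_C$. So for any flat $F$ we may take $A(F,o)$ to be the map of [ORS] that is a positive multiple of the real map. ∎

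Put $\widetilde A(a)=\mathfrak m(a)^{-1}\otimes A(a)$. Elements of $\ell(F)$ act on these groups. A *dot* on a circle $C$ acts by the odd operator $1\otimes x_C$. By the formulas in §2, it supercommutes with Morse moves performed away from it.

For a disk $\Delta$ with marked, shaded boundary, define a supercategory $\mathcal C(\Delta)$. Its objects are flat tangles. A morphism $a\to a'$ is a family of maps
$$\widetilde A(a\cup S)\to\widetilde A(a'\cup S),$$
indexed by the flat closures $S$. We require the family to be an integer combination of composites of dots and maps of flat pairs $(F,o)$ over $\Delta$. Cobordisms have their usual quantum degree, and dots have degree $-2$. We adjoin direct sums, grading shifts and tensor products with lines.

By Proposition 2, morphisms extend to larger disks, and morphisms in disjoint disks supercommute. Write $\iota,\varepsilon,s$ for birth, death and saddle, and $O$ for a circle.

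**Lemma 4.** The map $(\iota,x\iota)$ identifies $O$ with two shifted copies of $\emptyset$. For suitable generators, its inverse is $(\varepsilon x,\varepsilon)$.

*Proof.* In every closure, $(\iota,x\iota)$ is bijective, $\varepsilon\iota=0$, $x^2=0$ and $\varepsilon x\iota=\pm1$. The last operator is even, so it commutes with Morse moves outside the disk. These moves are nonzero maps and connect any two closures. Hence the sign is the same in all closures. ∎

**Lemma 5.** If a flat cobordism $F:a\to a'$ is a union of disks, its map generates the morphisms $a\to a'$ of its degree.

*Proof.* Isotopies, and moving dots within components, change a morphism only by sign. After an isotopy, a neighbourhood of a compressing disk has the form $O\times[0,1]$. Lemma 4 lets us cut there, at the cost of adding a dot.

Every surface in a ball compresses to disks and spheres. Innermost spheres evaluate to integers, and the disks are determined up to isotopy by their boundary. So the morphisms are spanned by dotted copies of $F$. Dots lower the degree. ∎

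## 6. The complex of a tangle

We stack diagrams from top to bottom, and compose cobordisms from right to left using $\circ$. Let $I$ be two vertical strands, $E=\cup\cap$ and $O=\cap\cup$. The positive braid generator $\sigma$ has 0-resolution $I$ and 1-resolution $E$. For $\sigma^{-1}$ these are exchanged.

A crossing $c$ and its resolutions are related by the band moves of the skein triangle:
$$c\xrightarrow{\ p\ }c_0\xrightarrow{\ s\ }c_1\xrightarrow{\ b\ }c.$$
Here $p$ and $b$ are half-twisted bands. Thus $b$ is isotopic to a Reidemeister I move followed by a saddle, and $p$ to a saddle followed by a Reidemeister I move. We choose all three invariant under the half-turn.

**Lemma 6.** (a) The line $\ell(b\circ s\circ p)$ is odd, and the half-turn acts trivially on it. We may therefore fix a generator $g$ for each of the two shaded crossings.

(b) Let $\Pi$ be a Reidemeister III move in which a strand passes over or under $c$, and let $\pi$ generate $\ell(\Pi)$. The time shift $\Pi\circ bsp\simeq bsp\circ\Pi$ carries $\pi g$ to $\eta(-1)^{|\pi|}g\pi$. The sign $\eta$ is the same for all such passes.

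*Proof.* By Proposition 2 we may compute in any closure. Take the curve $Z=\cap\sigma^{-1}\cup$ in a small ball, together with a disjoint large circle $C$. Placing $Z$ outside or inside $C$ gives the two shadings.

In this closure, $p$ is isotopic to a split and $s$ is a merge. By our orientation convention, $W_b=(Y\times[0,1])\#\overline{\mathbb{CP}}{}^2$. So $\mathfrak o(W_s)$ and $\mathfrak o(W_b)$ are canonically trivial. The line $\mathfrak o(W_p)$ is odd, and is oriented by the belt circle of its 2-handle. This proves the parity statement.

Consider a loop of motions of $Z\sqcup C$ in which the ball moves rigidly, rotating only about the vertical axis, and $C$ avoids the ball. At the end, the ball has undergone the identity or the half-turn; put $\rho=1$ or $-1$ accordingly. The two sheets above it are preserved or exchanged; put $\tau=1$ or $-1$ accordingly.

The belt circle of $W_p$ and the attaching circle of $W_b$ are the preimages of the chords at the crossing in the two flat resolutions. The half-turn reverses each chord. Exchanging the sheets also reverses each preimage. So the loop acts by $\rho\tau$ on $\mathfrak o(W_p)$. It also acts by $\rho\tau$ on the exceptional class $\xi$ of $W_b$, modulo boundary classes.

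To compute on $\mathfrak s$, evaluate at spin$^c$ structures that are torsion on the boundary. Every boundary component here is a connected sum of copies of $S^1\times S^2$, and so has a unique torsion structure. Each of $W_p$, $W_s$ and the trace of the loop has exactly one structure that is torsion on the boundary. These contribute no sign.

On $W_b$, the relevant structures have $c_1=(2j+1)\mathrm{PD}(\xi)$. Since $\xi^2$ is odd, a generator of $\mathfrak s(W_b)$ takes the values $\pm(-1)^j$. Reversing $\xi$ sends $j$ to $-j-1$ and negates this function. So the loop acts on $\mathfrak s$ by $\rho\tau$.

The total action on $\mathfrak d(bsp)$ is $(\rho\tau)^2=1$. For a cobordism from a diagram to itself, $\ell=\mathfrak d$. This proves (a).

For (b), move $C$ over or under the ball, so that $Z$ passes from outside $C$ to inside it. We may also give $Z$ a quarter-turn beforehand and undo it afterwards. These four routes contain all the passes $\Pi$, up to reversal, and reversal does not change $\eta$.

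The other moves in a route are planar isotopies and distant Reidemeister II moves, which supercommute with $g$. So a generator $\theta$ for the whole route satisfies $\theta g=\eta(-1)^{|\theta|}g\theta$, where $\eta$ is the sign of its pass. Any two routes differ by a loop of the kind just considered. The generator for such a loop is even and commutes with $g$. Hence the four signs agree. ∎

Without the twist $\mathfrak s$, the half-turn would act by $-1$ in this computation.

Define the complex of a crossing, with the usual grading shifts, by
$$[c]=\big(\ell(p)^{-1}\otimes c_0\big)\oplus\big(\ell(b)\otimes c_1\big).$$
Let $\Phi(p,o)$ be projection onto the first summand followed by contraction with $o$. Let $\Phi(b,o)$ be the inclusion $y\mapsto o\otimes y$. Write $g=o_bo_so_p$, and let $\mathsf b,\mathsf s,\mathsf p$ be the maps given by these three generators. The differential is the odd map
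$$d_c=\mathsf b\,\mathsf s\,\mathsf p.$$
By Lemma 6(a), all of this is invariant under the half-turn.

For a diagram $T$, glue these objects together and set $d=\sum_c d_c$. The $d_c$ square to zero and anticommute, so we get a complex $[T]$. Chain maps and homotopies defined in a subdisk extend to $[T]$, because they supercommute with the remaining $d_c$. This defines $\Phi$ on Morse moves and on $b$ and $p$. Planar isotopies act by transport.

For a link diagram, let $C(D)=\mathfrak m(D)\otimes[D]$, evaluated on the empty closure, with the usual overall grading shift.

**Proposition 7.** $C(D)$ is an odd Khovanov complex of $D$.

*Proof.* Each vertex of the cube is a line tensored with $A(D_v)$. Trivialize these lines. Each edge map then has the form $A(s,o_e)$. By Proposition 2(b), the interchange isotopy of a square carries the product of the $o_e$ along one route to minus the product along the other.

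Choose arrows, and write $o_e=\alpha_eo_e^0$, where $o_e^0$ gives the map prescribed by the arrows. Let $\kappa$ be the sign relating the two products of the $o_e^0$ in a square. The product of the four signs $\alpha_e$ is then $-\kappa$. If the composites are nonzero, Proposition 3 shows that $\kappa$ is their commutation sign, as required.

Consider a ladybug square. For a merge, $o_e^0$ is the canonical generator. For a split, it is determined by the oriented lift of the chord, using one sheet over the upper half-space. Changing that sheet reverses both splits and leaves $\kappa$ unchanged.

Push all the other circles, and $U$, into a ball below the projection sphere. They contribute only a connected summand that is a product cobordism, which does not affect $\mathfrak o$. So $\kappa$ depends only on the configuration with arrows in $S^2$. Reversing one arrow negates one split generator and no merge generator. Hence $\kappa$ takes opposite values on the two types, and $\alpha$ is a sign assignment as in §2. ∎

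## 7. Reidemeister maps

For $c=\sigma^{\pm1}$, write
$$k_c:\cap\to\cap c,\qquad r_c:I\to cc^{-1}$$
for the first two Reidemeister moves. The half-turn of $r_c$ is $r_{c^{-1}}$. There are isotopies
$$k_\sigma\simeq b\circ\iota,\qquad k_{\sigma^{-1}}^{-1}\simeq\varepsilon\circ p,\qquad p\circ r_\sigma\simeq b.\tag{3}$$
In the last one, $p$ resolves $\sigma$ and $b$ creates $\sigma^{-1}$.

**Lemma 8.** There are homotopy equivalences for $k_c$ and $r_c$ that satisfy (3) up to sign. They have the usual bidegrees and the parities of $\ell(k_c)$ and $\ell(r_c)$.

*Proof.* Apply Lemma 4 and Gaussian elimination.

The differential of $[\cap\sigma]$ is a split, and its composite with $\varepsilon$ is $\pm\mathrm{id}$. Hence $\mathsf b\iota$ is an equivalence. The differential of $[\cap\sigma^{-1}]$ is a merge, and its composite with $\iota$ is $\pm\mathrm{id}$. Hence $\varepsilon\mathsf p$ is an equivalence.

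The complex $[\sigma\sigma^{-1}]$ has the form $E\to I\oplus(E\sqcup O)\to E$. The same two cancellations remove everything except $I$. The resulting equivalence from $I$ has component $\pm\mathrm{id}$ on the summand $I$. So its composite with $\mathsf p$ is $\pm\mathsf b$.

The parities are correct because the same relations (3) hold for the lines and for the maps. ∎

It follows that attaching a crossing at two adjacent endpoints is fully faithful on homotopy classes of maps. An inverse functor is given by attaching the inverse crossing. Together with Lemma 5, this proves the following.

**Lemma 9.** Let $F$ be obtained from a flat union of disks by successively attaching crossings at the boundary. Its map generates the group of homotopy classes of its bidegree. The same holds after composing with homotopy equivalences. ∎

We now allow $b$ and $p$ as additional moves in a movie. Choose, for each type of shaded Reidemeister move, which generator of its line corresponds to its equivalence. No such move has a rotational symmetry, so this fixes the choice for every occurrence. The reverse move is assigned the inverse map, with the inverse generator. Composition then defines $\Phi(F,o)$ for movies.

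For movies $F,F'$ and a sign $\delta$, write
$$F\equiv\delta F'$$
if some isotopy $\gamma$ from $F$ to $F'$ satisfies $\Phi(F,o)=\delta\,\Phi(F',\gamma_*o)$. This relation is transitive and respects composition, gluing and planar isotopy.

Flat isotopies give $\equiv$ with sign $+$, by Proposition 3. So do interchanges of distant moves, because the Koszul signs for the lines and for the maps cancel. **Calculations with $\equiv$ therefore involve no Koszul signs.**

**Lemma 10.** Each Reidemeister III move has a homotopy equivalence of bidegree zero, unique up to sign, with the parity of its line. Suppose the move is a pass $\Pi$ over or under $c$, and let $\Pi_0,\Pi_1$ be the passes across $c_0,c_1$. For any choices of signs,
$$\Pi\circ b\equiv\omega(b)\,b\circ\Pi_1,\qquad \Pi_1\circ s\equiv\omega(s)\,s\circ\Pi_0,\qquad \Pi_0\circ p\equiv\omega(p)\,p\circ\Pi$$
for signs that satisfy
$$\omega(b)\,\omega(s)\,\omega(p)=\eta.\tag{4}$$

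*Proof.* One of $\Pi_0,\Pi_1$ is a planar isotopy, and the other consists of two Reidemeister II moves. Let $\mathsf P_0,\mathsf P_1$ be their maps. Primes will denote maps after the pass. Write $d=\partial+\mathsf{bsp}$, where $\partial$ comes from the crossings on the passing strand.

By Lemma 9, there are a sign $\beta$ and a homotopy $H$ with
$$\mathsf P_1\mathsf s-\beta\,\mathsf s'\mathsf P_0=[\partial,H].$$
Let $\bar{\mathsf b}$ be the evident retraction of $\mathsf b$, and $\bar{\mathsf p}'$ the evident section of $\mathsf p'$. Put $n=|\mathsf b'|+|\mathsf P_1|+|\mathsf b|$. This is the parity of $\ell(\Pi)$, because $\Pi\circ b\simeq b\circ\Pi_1$. Define
$$\mathsf P=\mathsf b'\mathsf P_1\bar{\mathsf b}+(-1)^n\beta\,\bar{\mathsf p}'\mathsf P_0\mathsf p\pm\mathsf b'H\mathsf p.$$
The first two terms have supercommutator $-(-1)^n\mathsf b'[\partial,H]\mathsf p$ with $d$. The third term cancels this for one choice of its sign. So $\mathsf P$ is a chain map. It is triangular with equivalences on the diagonal, so it is an equivalence. Lemma 9 gives uniqueness up to sign.

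We have
$$\mathsf P\mathsf b=\mathsf b'\mathsf P_1,\qquad\mathsf P_1\mathsf s\simeq\beta\,\mathsf s'\mathsf P_0,\qquad\mathsf P_0\mathsf p=(-1)^n\beta\,\mathsf p'\mathsf P.$$
The product of these three signs is $(-1)^n$. It is unchanged if any of $\mathsf P,\mathsf P_0,\mathsf P_1$ is negated. By Lemma 6(b), the product of the three corresponding signs for the lines is $(-1)^n\eta$. Their ratio gives (4). ∎

Call a movie *simple* if it arises as follows. Start with one of $\mathrm{id},\iota,\varepsilon,s,b,p$ among crossingless arcs. Attach crossings at the boundary, and compose on either side with Reidemeister moves.

**Lemma 11.** A simple movie $F$ does not satisfy $F\equiv-F$.

*Proof.* Such a relation would persist under composition and gluing. Undo the Reidemeister moves and the attached crossings. Absorb extra arcs by joining them to neighbouring endpoints. Then proceed according to the remaining move.

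- For $s$ or $b$, close an arc of the source into a circle and precompose with its birth.
- For $p$, close an arc of the target and postcompose with its death.
- For $\iota$ or $\varepsilon$, compose with a cancelling saddle to an adjacent arc.

By (3) and flat isotopy, the result is $\pm$ an identity or a Reidemeister I move. We would obtain $\mathrm{id}\equiv-\mathrm{id}$ for a flat diagram. This is impossible: every isotopy preserves the canonical generator for an identity cobordism, and the identity map has infinite order. ∎

Consequently, a sign relating two simple movies is unique, and it is the same for every isotopy between them.

## 8. The movie moves

Both sides of every movie move are simple and contain no $b$ or $p$. They are orientable and isotopic, so they have the same bidegree. By Lemma 9 they are related by $\equiv$ up to sign. We shall choose the Reidemeister signs so that all these signs are $+$.

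### Passing a strand

Let $T$ be a diagram in a rectangle, sliced horizontally into cups, caps and crossings. Let $\Pi_T^+$ be the movie in which a horizontal strand passes over $T$ from bottom to top. Let $\Pi_T^-$ be the movie in which it passes under. Each pass reverses the shading of $T$.

For a move $e:T\to T'$ between sliced diagrams, define signs $\omega^\pm(e)$ by
$$\Pi^\pm_{T'}\circ e\equiv\omega^\pm(e)\;e\circ\Pi^\pm_T.$$
These exist and are unique by Lemmas 9–11. Inserting $e$ in a larger sliced diagram preserves the relation, since distant moves commute.

The half-turn of a pass is the reverse of a pass. Hence:

> (S) The signs $\omega^\pm(e)$ are unchanged if $e$ is given a half-turn and its shading is reversed.

In particular, for $\iota,\varepsilon,s,b,p$ the signs do not depend on the shading. Write $b_c,p_c$ for the band moves at $c=\sigma^{\pm1}$.

### Normalization

Up to reversal, there are two types of shaded Reidemeister II move, distinguished by the colour of the bigon. There are four types of Reidemeister I move. There are two types of Reidemeister III move, namely $\Pi^+_\sigma$ and $\Pi^+_{\sigma^{-1}}$.

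The pass $\Pi^+_O$ uses each Reidemeister II type once. So we may choose the signs, in the following order, to achieve:

- (N1) $\omega^+(\iota)=1$.
- (N2) $k_\sigma\equiv b\circ\iota$, for both shadings.
- (N3) $k_\sigma\circ k_{\sigma^{-1}}\equiv\cap r_\sigma$, for both shadings.
- (N4) $\omega^+(b_\sigma)=\omega^+(b_{\sigma^{-1}})=1$.

### Step 1: MM1–MM5 and MM11

MM1–MM5 say that a Reidemeister move $e$ and its reverse cancel. One order, $e^{-1}\circ e\equiv\mathrm{id}$, holds by definition. The other follows by considering $e^{-1}\circ e\circ e^{-1}$ and using Lemma 11.

MM11 cancels a birth or death against a saddle. It is a flat isotopy, so it holds.

### Step 2: MM12

Let $k'_c:\cup\to c\cup$ be the half-turn of $k_c$. Both $k_c$ and $k'_c$ are moves $O\to\cap c\cup$. Put $f=(k'_c)^{-1}\circ k_c$, and write
$$f\circ\iota\equiv\mu\,\iota,\qquad\varepsilon\circ f\equiv\mu'\varepsilon.$$
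MM12 and its reverse assert that $\mu=\mu'=1$.

For $c=\sigma$, both $k_c\circ\iota$ and $k'_c\circ\iota$ are equivalent to two births followed by $b$. This uses (N2) and the half-turn invariance of $\Phi(b,\cdot)$. Hence $\mu=1$. For $c=\sigma^{-1}$, the same argument with $p$ and two deaths gives $\mu'=1$. It remains to show that $\mu=\mu'$.

First, the map of $f$ is $\pm\mathrm{id}$. By Lemmas 4 and 5 it is diagonal with integer entries, so we may check this in one closure. Let $y,z$ be the generators for the two lobes.

- For $c=\sigma$, the homology is $\Lambda(y,z)/(y-z)$. Up to sign, the two equivalences are the inclusions of $\Lambda(y)$ and $\Lambda(z)$, which agree on homology.
- For $c=\sigma^{-1}$, the homology is spanned by $y-z$ and $yz$. Up to sign, the two inverse equivalences are $\partial/\partial y$ and $\partial/\partial z$. These are negatives of each other on this span, once the remaining generators are identified.

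Choose $o$ with $\Phi(f,o)=\mathrm{id}$. The two isotopies above carry $oo_\iota$ to $\mu o_\iota$, and $o_\varepsilon o$ to $\mu'o_\varepsilon$. So the loop
$$\varepsilon\circ\iota\simeq\varepsilon\circ f\circ\iota\simeq\varepsilon\circ\iota$$
acts on the line of the unknotted sphere by $\mu\mu'$. That line is oriented by a generator of $H_3(W,Y_0)$. Such a generator is given by one lift of a 3-sphere enclosing the entire isotopy, and the loop fixes this lift. Hence $\mu\mu'=1$.

### Step 3: MM13

This move compares
$$\cup\cap\xrightarrow{k_c}\cup\cap c\xrightarrow{s}c\qquad\text{with}\qquad\cup\cap\xrightarrow{k'_c}c\cup\cap\xrightarrow{s}c.$$
Consider the movie $\cup\cap\to\cup\,O\,\cap\to\cup\cap c\cup\cap\to c$, which consists of a birth, a kink and two saddles. By MM12, the kink may be made with either $k_c$ or $k'_c$. In each case one saddle commutes with the kink and cancels the birth. This leaves the two movies being compared. The reversed move follows in the same way from the reversed MM12.

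### Step 4: MM7 and MM9

Write $k_c\circ k_{c^{-1}}\equiv\alpha_c\,(\cap r_c)$. MM7 asserts that $\alpha_c=1$. Applying the half-turn to the relation for $c^{-1}$ gives
$$k'_{c^{-1}}\circ k'_c\equiv\alpha_{c^{-1}}\,(r_c\cup).$$
By MM12 and the commutation of distant moves,
$$k_c\circ k_{c^{-1}}\circ\iota\equiv k_c\circ k'_{c^{-1}}\circ\iota\equiv k'_{c^{-1}}\circ k_c\circ\iota\equiv k'_{c^{-1}}\circ k'_c\circ\iota.$$
So $\alpha_c=\alpha_{c^{-1}}$, and both equal $1$ by (N3).

MM9 compares the two moves $r_c\,c$ and $c\,r_{c^{-1}}$ from $c$ to $cc^{-1}c$. Attach a cap and precompose with $k_c$. By MM7, both become $k_c\circ k_{c^{-1}}\circ k_c$. So MM9 holds.

### Step 5: relations among the passing signs

MM9 says that passing a strand across a zigzag is equivalent to the identity. Therefore, for flat $T$, the passes $\Pi_T^\pm$ do not depend on the slicing.

Put $\nu=\omega^-(\iota)$. After closing off one of its arcs, any saddle cancels a birth, and every death cancels a saddle. By MM11 and (N1), all Morse moves therefore have $\omega^+=1$ and $\omega^-=\nu$.

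Put $u_c=\omega^-(b_c)$ and $u=u_\sigma u_{\sigma^{-1}}$. By (4) and (N4),
$$\omega^+(p_c)=\eta,\qquad\omega^-(p_c)=\eta\nu u_c.$$
By Lemma 8, $p_\sigma\circ r_\sigma\equiv\delta\,b_{\sigma^{-1}}$, where $\delta$ is a sign $\delta_1$ or $\delta_2$ according to the shading. Pass a strand across this relation, and set $\eta'=\delta_1\delta_2\eta$. We obtain
$$\omega^+(r_c)=\eta',\qquad\omega^-(r_c)=\eta'\nu u.\tag{5}$$
This holds first for $c=\sigma$, and then for $c=\sigma^{-1}$ by (S).

### Step 6: MM6, MM14 and MM15

In MM6, a third strand passes through a tangency of two others. A model consists of
$$S_1=\{y=\alpha\},\qquad S_2=\{y=-x^2\},\qquad S_3=\{x=\beta\},$$
at three different heights, as $(\alpha,\beta)$ travels once around the origin. The roles of $S_1$ and $S_2$ can be exchanged by a planar isotopy. We compute the sign of this loop in two ways.

Suppose $S_3$ is the top or bottom strand. The loop then compares performing a Reidemeister II move before and after $S_3$ passes. Its sign is $\omega^+(r_c)$ or $\omega^-(r_c)$, respectively.

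Suppose instead that $S_1$ is the top or bottom strand. The loop then compares the passes of $S_1$ across two slicings of $S_2\cup S_3$, with the crossing on the left or the right of the cap. This crossing is $\sigma$ in one slicing and $\sigma^{-1}$ in the other. Precompose with $b$ at the crossing. The passes across the flat resolution agree, by Step 5. So the sign is $\omega^\pm(b_\sigma)\,\omega^\pm(b_{\sigma^{-1}})$. This equals $1$ if $S_1$ is on top and $u$ if it is at the bottom.

Every variant of MM6 thus has two expressions for its sign:

| Tangent strands | First expression | Second expression |
|---|---|---|
| top and bottom | $1$ | $u$ |
| middle and bottom | $u$ | $\eta'$ |
| top and middle | $1$ | $\eta'\nu u$ |

The three rows give, in turn, $u=1$, $\eta'=1$ and $\nu=1$. Hence every variant of MM6 holds.

MM14 and MM15 say that passing a strand commutes with births, deaths and saddles. They hold because $\nu=1$. By (5), we also have $\omega^\pm(r_c)=1$. Finally, MM6 and MM9 show that $\Pi_T^\pm$ is independent of the slicing for every $T$.

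### Step 7: the remaining sign

We show that $u_{\sigma^{-1}}=1$. Since $u=1$, this also gives $u_\sigma=1$. Consider the move
$$t:\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1}\to\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}.$$
Let $B$ and $B'$ be the movies that create its source and target from the trivial braid by three moves $b$.

We can view $t$ as a pass of the top strand across a crossing $\sigma^{-1}$, or as a pass of the bottom strand across a crossing $\sigma^{-1}$. In both cases, the pass across the 1-resolution is a planar isotopy. So
$$t\circ B\equiv B'\qquad\text{and}\qquad t\circ B\equiv u_{\sigma^{-1}}B'.$$
It suffices to rule out $B'\equiv-B'$.

Take the braid closure. Then $B'$ is an oriented cobordism. It consists of two merges, followed by the band that turns a disk into the negative Hopf annulus. The last piece is negative definite. So $K(W)/K(Y_0)$ is acyclic, and $\mathfrak d(B')$ has a canonical generator, which every isotopy preserves.

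Up to sign, the map of $B'$ is the inclusion of the all-1 resolution. Every edge entering that resolution is a split, and so has image in positive exterior degree. The element $1$ therefore has infinite order in homology. Hence $B'\not\equiv-B'$.

### Step 8: MM8 and MM10

We now know that $\omega^\pm=1$ on Morse moves, on $b$, and on Reidemeister II moves.

MM8 passes a strand across a Reidemeister I move, and asserts that $\omega^\pm(k_c)=1$. For $c=\sigma$ this follows from (N2). For $c=\sigma^{-1}$ it then follows from (N3).

MM10 is the tetrahedral move on four strands. It says that passing the top strand commutes with a Reidemeister III move $t$ on the other three, that is, $\omega^+(t)=1$. Write $t=\Pi_c^+$. By (N4), for both shadings,
$$t\circ b\equiv b\circ\Pi^+_{c_1}.$$
The movie $\Pi^+_{c_1}$ consists of planar isotopies and Reidemeister II moves. Passing the fourth strand across this relation and using Lemma 11 gives $\omega^+(t)=1$.

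All fifteen movie moves now hold with sign $+$.

## 9. Proofs of the main results

*Proof of Theorem B.* On movies, $\Phi$ respects composition and gluing by construction. Let $\gamma$ be an isotopy between movies. A small perturbation does not change $\gamma_*$, so we may decompose $\gamma$ as in §2.

Level-preserving deformations preserve $\Phi$ by naturality. Interchanges preserve it by Proposition 2(b). Each movie move preserves it in its own disk, by §8 and Lemma 11. It then does so in the whole diagram, by Proposition 2(a) and the extension of homotopies. This proves property 2.

For a nongeneric cobordism, define $\Phi$ by perturbing it and transporting $o$. Property 2 shows that this is well defined. Property 3 follows from Proposition 3 and Lemmas 8 and 10. ∎

*Proof of Theorem A.* Apply Theorem B to closed diagrams, and use Proposition 7. The identification $\mathfrak d(F)=\mathfrak m(D')\otimes\ell(F)\otimes\mathfrak m(D)^{-1}$ respects composition and isotopy. It turns the maps on $[D]$ into maps on $C(D)=\mathfrak m(D)\otimes[D]$. ∎

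*Proof of Corollary C.* Let $F$ be a concordance, and put $X=S^3\times[0,1]$ and $X_0=S^3\times0$. Let $F^+$ be the branch surface. Both $H_*(X,X_0;\mathbb Z/2)$ and $H_*(X,X_0\cup F^+;\mathbb Z/2)$ vanish. The transfer sequence gives $H_*(W_F,Y_0;\mathbb Z/2)=0$, so the real relative homology vanishes too.

Thus $K(W_F)/K(Y_0)$ is acyclic. Since $F$ is oriented, $\mathfrak d(F)$ has a canonical generator. These generators are preserved by composition and isotopy, so Theorem A gives a functor. The statement about motion groups follows by taking traces of isotopies. ∎
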